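\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{palatino}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{mainthm}{Theorem \ref{thm_main}}

\newcommand{\BBB}{\mathcal{B}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\XXX}{\mathcal{X}}
\newcommand{\YYY}{\mathcal{Y}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\bb}{\mathfrak{b}}
\DeclareMathOperator{\tw}{tw}

\title{A short proof of the \texorpdfstring{$t$}{t}-sail theorem for nested path-star classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
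\maketitle

\begin{abstract}
Cocks proved that, in a path-star graph class defined by a nested word, every graph of sufficiently large tree-width has an induced $t$-sail. His proof first excludes walls from the class, and then applies a theorem on strong blocks that ultimately depends on the Grid Minor Theorem.

We prove the theorem directly from the definitions. If a graph in the class has no $t$-sail then, after deleting a bounded number of vertices, each of its paths meets consecutive stars in one common order, and a tree-decomposition can be written down. The resulting bound is explicit. The exclusion of walls becomes a corollary, as does the absence of a minimal subclass of unbounded tree-width.
\end{abstract}

\section{Introduction}\label{Sect:Intro}

The Grid Minor Theorem of Robertson and Seymour \cite{RS} identifies walls as the unavoidable subgraphs of graphs of large tree-width. For induced subgraphs there are four \emph{basic obstructions}: complete graphs, complete bipartite graphs, subdivided walls and line graphs of subdivided walls. The last two account for large tree-width in graphs with an excluded minor \cite{AAKST} and in graphs of bounded degree \cite{Korhonen}. In general the four are not enough, as is shown by constructions of Pohoata \cite{Pohoata}, Sintiari and Trotignon \cite{ST}, Davies \cite{Davies} and Bonamy et al.\ \cite{Bonamy}.

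Cocks \cite{Cocks} used infinite words to produce many hereditary classes of this kind.

\begin{defn}[\cite{Cocks}]\label{def_class}
Let $\alpha=\alpha_1\alpha_2\dots$ be an infinite word over $\mathbb{N}$. The graph $R^\alpha$ consists of a path $p_1p_2\dots$, an independent set $\{s_x:x\in\mathbb{N}\}$ of further vertices, and the edges $p_js_{\alpha_j}$ for $j\ge1$. Its finite induced subgraphs form the \emph{path-star class} $\RRR^\alpha$.
\end{defn}

\begin{defn}[\cite{Cocks}]\label{def_sail}
A \emph{$t$-sail} is obtained from the disjoint union of $t$ paths $P_1,\dots,P_t$ and $t$ isolated vertices $v_1,\dots,v_t$ by adding edges that form a forest of stars, in such a way that $v_j$ has a neighbour in $P_i$ whenever $i\le j$.
\end{defn}

The main theorem of \cite{Cocks} (Theorem~5.9 there) says that if $\alpha$ is \emph{nested} (see Definition~\ref{def_nested}) then every graph in $\RRR^\alpha$ of tree-width at least some $f_\alpha(t)$ has an induced $t$-sail. We prove it in the following explicit form.

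\begin{mainthm}
Let $\alpha$ be a $\bb$-nested word and let $t\ge1$. Every graph in $\RRR^\alpha$ of tree-width at least
\[f_\alpha(t)=(t-1)\bb^t+\bb t+t^2+2\]
contains a full $t$-sail, and in particular has a $t$-sail as an induced subgraph.
\end{mainthm}

Here \emph{full} means that each of the $t$ stars meets each of the $t$ paths (Definition~\ref{def_full}).

The proof in \cite{Cocks}, which is the only earlier one we know of, has three stages. Large walls are excluded by examining the eleven holes of a wall with five bricks. A theorem of Abrishami, Alecu, Chudnovsky, Hajebi and Spirkl \cite{AACHS} then supplies a \emph{strong block}, a large set of vertices joined in pairs by many disjoint paths. That theorem rests on a decomposition theorem for graphs without large blocks and on Korhonen's theorem \cite{Korhonen}, and through the latter on the Grid Minor Theorem. Finally, a sail is extracted from the paths of the block.

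Our proof uses no walls, no blocks and no external theorem. It retains the ideas of the last stage \cite[Observations~5.5 and~5.6, Lemma~5.7]{Cocks}: bases are removed from the word $t$ times, and a sail is found either by the pigeonhole principle on these bases or along $t$ consecutive letters of a branch. The difference is that we apply the pigeonhole principle to the whole graph rather than to the paths between two vertices. This bounds the total number of places where a path departs from the branch order (Lemma~\ref{lem_order} and Theorem~\ref{thm_main}). Once these places are cut, a window of $t$ consecutive stars sliding along the order gives a tree-decomposition (Lemma~\ref{lem_monotone}). These two lemmas and the theorem make up the entire proof.

Two other theorems of \cite{Cocks} then follow quickly. If $\alpha$ is nested then $\RRR^\alpha$ excludes all large basic obstructions (Corollary~\ref{cor_KKW}) and contains no minimal hereditary class of unbounded tree-width (Corollary~\ref{cor_min}). In Section~\ref{Sect:Conclude} we show that $f_\alpha$ can also be taken to be a polynomial.

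\section{Preliminaries}\label{Sect:Prelim}

A \emph{tree-decomposition} of a graph $G$ assigns a set of vertices of $G$, called a \emph{bag}, to each node of a tree, so that both ends of any edge share a bag and the bags containing any given vertex form a non-empty subtree. The \emph{tree-width} $\tw(G)$ is the least $k$ for which $G$ has a tree-decomposition with all bags of size at most $k+1$. Forests have tree-width at most $1$. By adding a set $Z\subseteq V(G)$ to every bag of a tree-decomposition of $G-Z$, we see that
\begin{equation}\label{eq_delete}
\tw(G)\le\tw(G-Z)+|Z|.
\end{equation}

A \emph{factor} of a word is a block of consecutive letters. For a set $\SSS$ of letters, $\alpha^{\SSS}$ denotes the word left when all letters outside $\SSS$ are erased from $\alpha$.

\section{Nested Words}\label{Sect:Words}

We begin with the two definitions from \cite[Section~3.1]{Cocks}.

\begin{defn}\label{def_branched}
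Let an alphabet contained in $\mathbb{N}$ be partitioned into a finite \emph{base} $\BBB$ and possibly empty \emph{branch sets} $\HHH_1,\HHH_2,\dots$, each ordered as in $\mathbb{N}$. A word is \emph{branched} with respect to this partition if, for every two-letter factor $xy$ with $y\in\HHH_r$,
\begin{itemize}
\item $x\in\BBB$ when $y$ is the least element of $\HHH_r$, and
\item $x$ is the predecessor of $y$ in $\HHH_r$ otherwise.
\end{itemize}
\end{defn}

Thus a factor with no base letter lists consecutive elements of a single branch set, in increasing order.

\begin{defn}\label{def_nested}
Let $\alpha$ be a branched word over $\mathbb{N}$, with branch sets $\HHH_1,\HHH_2,\dots$, in which every letter occurs infinitely often. For a positive integer $\bb$, we call $\alpha$ \emph{$\bb$-nested} if, for every $\SSS\subseteq\mathbb{N}$, the word $\alpha^{\SSS}$ is branched with respect to a partition of $\SSS$ into a base $\BBB(\SSS)$ of size at most $\bb$ and branch sets $\HHH_r(\SSS)\subseteq\HHH_r$, $r\ge1$. A word is \emph{nested} if it is $\bb$-nested for some $\bb$.
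\end{defn}

Since the sets $\HHH_r$ are disjoint, we have $\HHH_r(\SSS)=\HHH_r\cap(\SSS\setminus\BBB(\SSS))$. The next lemma is all that the main theorem requires of a nested word.

\begin{lemma}\label{lem_order}
Let $\alpha$ be $\bb$-nested and let $t\ge1$. Every finite set $\SSS$ of letters can be partitioned into possibly empty sets $\BBB_1,\dots,\BBB_t$ of size at most $\bb$ and a set $\YYY=\{y_1,\dots,y_n\}$, indexed so that the following holds. If $y_jwy_k$ is a factor of $\alpha$ and the (possibly empty) word $w$ has no letter in $\YYY$, then $k=j+1$ or $w$ contains a letter from each of $\BBB_1,\dots,\BBB_t$.
\end{lemma}
\begin{proof}
Put $\SSS_1=\SSS$, and for $1\le i\le t$ put $\BBB_i=\BBB(\SSS_i)$ and $\SSS_{i+1}=\SSS_i\setminus\BBB_i$. Let $\YYY=\SSS_{t+1}$. Each letter of $\YYY$ lies in a branch set of $\alpha$, so we can index $\YYY$ by listing $\YYY\cap\HHH_1$ in increasing order, then $\YYY\cap\HHH_2$, and so on.

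Suppose that $w$ has no letter in some $\BBB_i$. Erasing the letters outside $\SSS_i$ turns $y_jwy_k$ into a factor of $\alpha^{\SSS_i}$ with no base letter. This factor therefore lists, in increasing order, all the elements from $y_j$ to $y_k$ of some branch set $\HHH_r(\SSS_i)=\HHH_r\cap\SSS_{i+1}$. This branch set contains $\YYY\cap\HHH_r$, and $w$ has no letter in $\YYY$. Hence $y_k$ is the successor of $y_j$ in $\YYY\cap\HHH_r$, that is, $k=j+1$.
\end{proof}

\section{Path-star graphs and \texorpdfstring{$t$}{t}-sails}\label{Sect:Path_star}

In this section $\alpha$ is any infinite word over $\mathbb{N}$. We regard each $G\in\RRR^\alpha$ as a fixed induced subgraph of $R^\alpha$. The vertex $s_x$ is the \emph{star-vertex} with letter $x$, and $p_j$ is a \emph{path-vertex} with letter $\alpha_j$. A \emph{segment} of $G$ is a path of $G$ consisting of path-vertices, always read in the direction of $\alpha$. A \emph{path component} is a maximal segment.

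\begin{defn}\label{def_full}
A \emph{full $t$-sail} in $G$ is a subgraph induced by $t$ star-vertices and $t$ disjoint segments, where no edge joins two of the segments and each of the star-vertices has a neighbour in each of the segments.
\end{defn}

Every path-vertex is adjacent to at most one star-vertex, so the edges at the star-vertices form a forest of stars. A full $t$-sail is therefore an induced $t$-sail. It is also an instance of a $(t,t)$-constellation in the sense of \cite{ACHS,CHS}.

Given a list $y_1,\dots,y_n$ of distinct letters, we give the \emph{label} $j$ to every path-vertex with letter $y_j$, and leave the other path-vertices unlabelled. We call $G$ \emph{monotone} if its star-vertices can be listed as $s_{y_1},\dots,s_{y_n}$ so that the labels on each path component, if there are any, read $a,a+1,\dots,c$ for some $a\le c$ depending on the component.

\begin{lemma}\label{lem_monotone}
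Let $t\ge2$. If $G\in\RRR^\alpha$ is monotone and contains no full $t$-sail then $\tw(G)\le t^2+1$.
\end{lemma}
\begin{proof}
Deleting the $n$ star-vertices leaves a forest, so by \eqref{eq_delete} we may assume that $n\ge t$. For $1\le i\le n-t+1$ define the \emph{window} $W_i=\{i,\dots,i+t-1\}$. A path component \emph{spans} $W_i$ if every label in $W_i$ occurs on it, and is \emph{long} if it spans some window. As there is no full $t$-sail, at most $t-1$ path components span any one window.

Let the bag $V_i$ consist of the star-vertices $s_{y_j}$ with $j\in W_i$, together with their neighbours on the path components that span $W_i$. Then $|V_i|\le t+t(t-1)=t^2$. The union $U$ of these bags consists of all star-vertices and all labelled vertices of long components.

Arranged in order along a path, the bags $V_i$ form a tree-decomposition of $G[U]$. Indeed, $s_{y_j}$ lies in $V_i$ exactly when $j\in W_i$, and the vertex labelled $j$ on a component with labels $a,\dots,c$ lies in $V_i$ exactly when $j\in W_i\subseteq\{a,\dots,c\}$. Each condition defines an interval of values of $i$. Moreover, two consecutive labels on a long component lie in a window that it spans, so the two vertices with these labels and their two star-vertices share a bag. This covers every edge of $G[U]$.

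Each component $Q=q_1\dots q_m$ of $G-U$ is a segment whose neighbours in $U$ all lie in a single bag $V_i$. There are two cases.
\begin{itemize}
\item $Q$ is a path component that is not long. It has fewer than $t$ labels, and they are consecutive, so they lie in one window. Its neighbours are the corresponding star-vertices.
\item $Q$ is a maximal unlabelled segment of a long component. Its neighbours are one labelled vertex, or two with consecutive labels, of that component.
\end{itemize}
For each such $Q$, attach to $V_i$ the path of bags
\[V_i\cup\{q_1\},\quad V_i\cup\{q_1,q_2\},\quad V_i\cup\{q_2,q_3\},\quad\dots,\quad V_i\cup\{q_{m-1},q_m\}.\]
The result is a tree-decomposition of $G$ whose bags have size at most $t^2+2$.
\end{proof}

\section{Nested path-star hereditary graph classes}\label{Sect:Nested}

\subsection{Large tree-width forces a \texorpdfstring{$t$}{t}-sail}

\begin{thm}\label{thm_main}
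Let $\alpha$ be a $\bb$-nested word and let $t\ge1$. Every graph in $\RRR^\alpha$ of tree-width at least
\[f_\alpha(t)=(t-1)\bb^t+\bb t+t^2+2\]
contains a full $t$-sail, and in particular has a $t$-sail as an induced subgraph.
\end{thm}
\begin{proof}
Suppose that $G\in\RRR^\alpha$ contains no full $t$-sail. If $t=1$ then every star-vertex of $G$ is isolated and $G$ is a forest, so let $t\ge2$. Apply Lemma~\ref{lem_order} to $\SSS=\{x:s_x\in V(G)\}$, and label the path-vertices according to the resulting list $y_1,\dots,y_n$.

A \emph{jump} is a segment of $G$ that runs from a vertex labelled $j$ to the next labelled vertex, where the latter has a label other than $j+1$. By Lemma~\ref{lem_order}, we can assign to each jump a tuple in $\BBB_1\times\dots\times\BBB_t$ all of whose letters occur in its interior. The interiors of different jumps are separated by labelled vertices, so they are disjoint and no edge joins them. If $t$ jumps received the same tuple, their interiors and the $t$ star-vertices of that tuple would induce a full $t$-sail in $G$. Hence there are at most $(t-1)\bb^t$ jumps.

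Let $Z$ consist of one interior vertex from each jump, together with the star-vertices whose letters lie in $\BBB_1\cup\dots\cup\BBB_t$. The star-vertices of $G-Z$ are $s_{y_1},\dots,s_{y_n}$, and no jump survives, so $G-Z$ is monotone. By \eqref{eq_delete} and Lemma~\ref{lem_monotone},
\[\tw(G)\le|Z|+\tw(G-Z)\le(t-1)\bb^t+\bb t+t^2+1<f_\alpha(t).\qedhere\]
\end{proof}

Conversely, contracting the segments of a full $t$-sail gives a $K_{t,t}$ minor, so a graph containing one has tree-width at least $t$.

\subsection{The basic obstructions are excluded}

A hereditary class is \emph{$KKW$-free} if, for some $r$, it contains neither $K_r$ nor $K_{r,r}$, no subdivision of the $(r\times r)$-wall, and no line graph of such a subdivision. We need only two standard facts about subdivided $(r\times r)$-walls and their line graphs: they have maximum degree at most $4$, and their tree-width tends to infinity with $r$.

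\begin{cor}[{\cite[Theorem~5.3]{Cocks}}]\label{cor_KKW}
The class $\RRR^\alpha$ is $KKW$-free for every nested word $\alpha$.
\end{cor}
\begin{proof}
Every edge of $R^\alpha$ has an end of degree at most $3$, which excludes $K_r$ and $K_{r,r}$ for $r\ge5$. A full $5$-sail has a vertex of degree at least $5$, so by Theorem~\ref{thm_main} every graph in $\RRR^\alpha$ of maximum degree at most $4$ has tree-width less than $f_\alpha(5)$. This excludes subdivided $(r\times r)$-walls and their line graphs for large $r$.
\end{proof}

\section{Minimal hereditary classes of unbounded tree-width}\label{Sect:Min}

A hereditary class of unbounded tree-width is \emph{minimal} if all of its proper hereditary subclasses have bounded tree-width. As in \cite[Lemma~6.3]{Cocks}, we rule out such classes by discarding star-vertices of a sail to destroy short cycles. Lemma~\ref{lem_order} deals with all short cycles at once.

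\begin{lemma}\label{lem_girth}
Let $\alpha$ be $\bb$-nested and let $g,t\ge1$. Every full $g(\bb+t)$-sail in $R^\alpha$ contains a full $t$-sail with no cycle of length at most $g$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem_order}, with $g$ in place of $t$, to the letters of the star-vertices of the sail. Label the path-vertices according to the resulting list $y_1,\dots,y_n$, noting that $n\ge gt$. Keep any $t$ of the segments of the sail and the star-vertices with letters $y_g,y_{2g},\dots,y_{tg}$. These induce a full $t$-sail.

Take a cycle in this sail, and a maximal segment $Q$ of the cycle. The ends of $Q$ have labels divisible by $g$, and they are distinct vertices because no path-vertex is adjacent to two star-vertices. If the labels along $Q$ increase by one at each step, then $Q$ has at least $g+1$ vertices. Otherwise, by Lemma~\ref{lem_order}, the interior of $Q$ contains a letter from each of $\BBB_1,\dots,\BBB_g$. In both cases the cycle has length greater than $g$.
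\end{proof}

\begin{cor}[{\cite[Theorem~6.4]{Cocks}}]\label{cor_min}
If $\alpha$ is nested then no hereditary subclass of $\RRR^\alpha$ is minimal.
\end{cor}
\begin{proof}
Let $\DDD\subseteq\RRR^\alpha$ be hereditary and of unbounded tree-width. Some graph in $\DDD$ has a cycle, say of length $g$, so the graphs in $\DDD$ with no cycle of length at most $g$ form a proper hereditary subclass. By Theorem~\ref{thm_main} and Lemma~\ref{lem_girth}, this subclass contains a full $t$-sail for every $t$, and so has unbounded tree-width.
\end{proof}

\section{Concluding remarks}\label{Sect:Conclude}

The exponential term in Theorem~\ref{thm_main} comes only from the way we counted jumps, and one classical lemma removes it. A family $\FFF$ of sets \emph{shatters} a set $\ZZZ$ if every subset of $\ZZZ$ has the form $F\cap\ZZZ$ with $F\in\FFF$. The Sauer--Shelah lemma \cite{Sauer,Shelah} states that a family of subsets of an $m$-element set that shatters no set of size $d+1$ has at most $\sum_{i=0}^d\binom{m}{i}\le(m+1)^d$ members.

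\begin{prop}\label{prop_poly}
Theorem~\ref{thm_main} remains true with $\bb^t$ replaced by $(\bb t+1)^{\bb+2}$.
\end{prop}
\begin{proof}
In the proof of the theorem, put $\XXX=\BBB_1\cup\dots\cup\BBB_t$. For each finite factor of $\alpha$ take the set of letters of $\XXX$ that occur in it, and let $\FFF$ be the family of these sets.

Suppose that $\FFF$ shatters $\ZZZ\subseteq\XXX$. For any two letters of $\ZZZ$, some factor contains both of them and no other letter of $\ZZZ$, so they are adjacent somewhere in $\alpha^{\ZZZ}$. Any two letters of $\ZZZ\setminus\BBB(\ZZZ)$ are therefore consecutive in a branch set of $\alpha^{\ZZZ}$. Three letters cannot be pairwise consecutive, so $|\ZZZ|\le\bb+2$. It follows that $|\FFF|\le(\bb t+1)^{\bb+2}$.

Now assign to each jump, instead of a tuple, the set of all letters of $\XXX$ in its interior. This is a member of $\FFF$ with at least $t$ elements, so again no $t$ jumps receive the same one. The rest of the proof is unchanged.
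\end{proof}

For a fixed nested word $\alpha$, the tree-width of a graph in $\RRR^\alpha$ is thus polynomially related to the largest $t$ for which it contains a full $t$-sail. We have not determined whether $f_\alpha$ can always be taken to be linear.

\end{document}
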